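\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}

\title{A short proof of the Grimmett--Liggett--Richthammer\\ theorem on alternating words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the probability that a binary word occurs in a fair coin sequence with gaps at most $M$. Grimmett, Liggett and Richthammer proved that this probability is at most that of the alternating word of the same length in two cases: for all words when $M=2$, and for the words $1^p0^q$ when $M$ is arbitrary. We give short, self-contained proofs of both statements. For $1^p0^q$, one rearrangement of bits replaces the recursions, generating functions and inductions of the original proof. We also determine the cases of equality.
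\end{abstract}

\section{Introduction}

Fix an integer $M\ge2$. An \emph{embedding} of a binary word $w=w_1\cdots w_n$ in a binary sequence $y$, \emph{from} position $t\ge0$, is a list of positions $m_1,\dots,m_n$ such that, with $m_0=t$,
\[
y_{m_i}=w_i\quad\text{and}\quad 1\le m_i-m_{i-1}\le M\qquad(1\le i\le n).
\]
If there is one, we say that $w$ is \emph{seen in $y$ from $t$}. When $t$ is not mentioned, $t=0$. The empty word is always seen.

Let $Y=(Y_1,Y_2,\dots)$ be independent fair bits, and let $\pi(w)$ be the probability that $w$ is seen in $Y$. The event that $w$ is seen from $t$ also has probability $\pi(w)$, and is independent of $Y_1,\dots,Y_t$. Let $A_n=1010\cdots$ have length $n$, and put $v_n=\pi(A_n)$. Exchanging $0$ and $1$ preserves $\pi$, so both alternating words of length $n$ have probability $v_n$.

\begin{theorem}[{Grimmett, Liggett and Richthammer \cite[Theorem 1]{GLR}}]\leavevmode
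\begin{enumerate}
\item[(a)] If $M=2$, then $\pi(w)\le v_n$ for every word $w$ of length $n$.
\item[(b)] For all $M\ge2$ and $p,q\ge0$, we have $\pi(1^p0^q)\le v_{p+q}$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The only earlier proof we know is that of \cite{GLR}, whose results we cite by their arXiv numbering. It starts from a pair of recursions for $v_n$, obtained by analysing lexicographically first embeddings (Proposition 5). Part (a) follows from a second such analysis for general words.

Part (b) takes most of the work. The probability $\pi(1^p0^q)$ is bounded by a quantity $u_{p,q}$ (Propositions 6--8 and Lemma 11). A mixed difference operator $\Delta$, chosen by numerical experiment, is shown to satisfy $\Delta u_{p,q}\le0$. This uses inclusion--exclusion, generating functions and a check of the signs of polynomial coefficients (Lemmas 10 and 12). An induction in both indices, combined with the recursions for $v_n$, then gives $u_{p,q}\le v_{p+q}$.

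An argument of Peled, reported in \cite[Section 5]{Gr}, gives exponential decay of $\pi(w)$ for $M=2$, but not the comparison with $v_n$. Basu and Sly \cite{BS} and G\'acs \cite{Ga} proved that a random infinite word is seen with positive probability when $M$ is large. Since $v_n\to0$ for every $M$ \cite{GLR}, part (a) does not extend to all $M$. Variable gap bounds are studied in \cite{CG}. Our proofs use none of these results.

\paragraph{What is new.}
The main contribution is a combinatorial proof of (b). It has two new ingredients: a rearrangement of the first $pM$ bits, and an embedding of the alternating word through the fixed positions $M,2M,\dots,pM$. No probability has to be calculated, and no formula or recursion for $v_n$ is needed.

We keep two elementary observations from \cite{GLR}, and prove them where they are used. Greedy matching has the same law for every word. Also, when the word is alternating, $Y$ is constant from one greedy match until just before the next.

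For (a) the gain is smaller. Our inequality \eqref{eq:rec} could also be obtained by eliminating a variable from the relations in \cite[Section 2]{GLR}. We derive it directly from the formula for the union of two events, treating general and alternating words at once. Section 4 adds the cases of equality, which are not stated in \cite{GLR}.

\section{Proof of (b)}

Put $n=p+q$. Since $\pi(0^n)=\pi(1^n)$, we may assume $p\ge1$. Let $\mu$ be the law of $Y$.

\paragraph{Marks.}
Given an infinite word $w$, match it greedily with $Y$, ignoring the bound on gaps. That is, read $Y$ from left to right and \emph{mark} position $i$ if $Y_i=w_{k+1}$, where $k$ is the number of marks before $i$. Put $H_i=1$ if $i$ is marked and $H_i=0$ otherwise. Given $Y_1,\dots,Y_{i-1}$, position $i$ is marked with probability $\frac12$. Hence \emph{the mark sequence $H$ has law $\mu$, whatever $w$ is.}

\paragraph{Three events.}
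Call the strings $1,\ 01,\ \dots,\ 0^{M-1}1$ \emph{short}. For any binary sequence $h$,
\begin{equation}\label{eq:short}
1^r\text{ is seen in $h$ from }t
\iff h_{t+1}h_{t+2}\cdots\text{ begins with $r$ short strings.}
\end{equation}
Indeed, the right side says that the first $r$ ones after $t$ form an embedding. Any embedding of $1^r$ yields this one: insert the ones that it skips, which only shortens gaps, and keep the first $r$ positions.

Cut $\{1,\dots,pM\}$ into $p$ consecutive \emph{windows} of length $M$. Put $s(h)=h_1+\dots+h_{pM}$, write $x^+=\max(x,0)$, and define
\begin{align*}
\cF&=\{h:\ h\text{ begins with $p$ short strings}\},\\
\cW&=\{h:\ h\text{ has a $1$ in every window}\},\\
\cT&=\{h:\ h_{pM+1}h_{pM+2}\cdots\text{ begins with $(n-s(h))^+$ short strings}\}.
\end{align*}
We prove, from left to right, that
\begin{equation}\label{eq:chain}
\pi(1^p0^q)\ \le\ \mu(\cF\cap\cT)\ =\ \mu(\cW\cap\cT)\ \le\ v_n.
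\end{equation}

\paragraph{Step 1: the two-block word.}
Let $H$ be the mark sequence for $w=1^p000\cdots$. The marks are the first $p$ ones of $Y$ and all zeros after the $p$th one. Suppose that $m_1,\dots,m_n$ is an embedding of $1^p0^q$ in $Y$. We show that $H\in\cF\cap\cT$.

By \eqref{eq:short}, $Y$ begins with $p$ short strings. Since $H$ agrees with $Y$ up to and including the $p$th one, $H\in\cF$.

Let $k\le n$ be the largest index with $m_k\le pM$. Then $k\ge p$, because $m_p\le pM$. The marks up to $pM$ include the first $p$ ones of $Y$ and the zeros at $m_{p+1},\dots,m_k$, so $s(H)\ge k$. The positions $m_{k+1},\dots,m_n$ are marked too, and if $k<n$ then
\[
pM<m_{k+1}\le m_k+M\le pM+M.
\]
So $1^{n-k}$ is seen in $H$ from $pM$. As $n-k\ge(n-s(H))^+$, \eqref{eq:short} gives $H\in\cT$.

\paragraph{Step 2: the rearrangement.}
Both $\cF$ and $\cW$ depend only on the first $pM$ bits. For $h\in\cW$, write the content of the $j$th window as $x_jz_j$, where $x_j$ is the short string ending at the first $1$ of that window. Move the short strings to the front:
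\[
x_1z_1\;x_2z_2\cdots x_pz_p\quad\longmapsto\quad x_1x_2\cdots x_p\;z_1z_2\cdots z_p.
\]
This is a bijection from the length-$pM$ prefixes allowed by $\cW$ to those allowed by $\cF$. To invert it, read off $x_1,\dots,x_p$, which end at the first $p$ ones, and cut the rest into pieces of lengths $M-|x_1|,\dots,M-|x_p|$.

The bijection preserves the number $s$ of ones. All prefixes are equally likely, and the conditional probability of $\cT$ given the prefix depends only on $s$. Therefore $\mu(\cF\cap\cT)=\mu(\cW\cap\cT)$.

\paragraph{Step 3: the alternating word.}
Now let $H$ be the mark sequence for $w=1010\cdots$, and suppose that $H\in\cW\cap\cT$. We show that $A_n$ is seen in $Y$.

List the $s(H)$ marks up to $pM$ and the next $(n-s(H))^+$ marks. This list has at least $n$ positions, at which $Y$ spells $1010\cdots$. \emph{In each window, move the last listed position to the right end of the window.} This preserves the order of the list. It also preserves the letters: an unmarked position preceded by exactly $k\ge1$ marks carries a letter different from $w_{k+1}$, hence equal to $w_k$.

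The new list contains $M,2M,\dots,pM$, so its gaps from $0$ to $pM$ are at most $M$. The later gaps are at most $M$ because $H\in\cT$. Its first $n$ positions therefore embed $A_n$. This proves \eqref{eq:chain}, and with it (b). \qed

\paragraph{Example.}
Let $M=3$, $p=2$ and $q=3$. The word $11000$ is seen in $110\;111\;000\cdots$ at positions $2,4,7,8,9$. The mark sequence is $111\;000\;111\cdots$, so $x_1=x_2=1$, $z_1=10$ and $z_2=00$. The inverse rearrangement gives $110\;100\;111\cdots$. This is the mark sequence of the alternating word in $100\;111\;010\cdots$. Step 3 turns the marks $1,2,4,7,8$ into $1,3,6,7,8$, which is an embedding of $10101$.

\section{Proof of (a)}

Let $M=2$. We claim that for all letters $a,b$ and every finite word $u$, possibly empty,
\begin{equation}\label{eq:rec}
\pi(abu)\le\pi(bu)-\tfrac18\pi(u),\qquad\text{with equality if }a\ne b.
\end{equation}
For $j=1,2$, let $E_j$ be the event that $Y_j=a$ and $bu$ is seen from $j$. Each has probability $\frac12\pi(bu)$, so
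\[
\pi(abu)=P(E_1\cup E_2)=\pi(bu)-P(E_1\cap E_2).
\]
The intersection contains the event
\[
D=\{Y_1Y_2Y_3=aab\text{ and $u$ is seen from }3\},
\]
which has probability $\frac18\pi(u)$. If $a\ne b$, the intersection equals $D$: since $Y_2=a$, an embedding of $bu$ from $1$ must put $b$ at position $3$. This proves \eqref{eq:rec}.

For a nonempty word $w$, let $w'$ be $w$ without its first letter, and put $\rho(w)=\pi(w)/\pi(w')>0$. Put $r_k=v_k/v_{k-1}$. For a one-letter word, $\rho(w)=r_1=\frac34$. For $w$ of length $k\ge2$, \eqref{eq:rec} and induction on $k$ give
\begin{equation}\label{eq:ratio}
\rho(w)\le1-\frac1{8\rho(w')}\le1-\frac1{8r_{k-1}}=r_k,
\end{equation}
where the last step is the equality case of \eqref{eq:rec}. Multiplying over the nonempty suffixes of a word $w$ of length $n$ gives $\pi(w)\le r_1\cdots r_n=v_n$. \qed

\medskip
The recursion for $r_k$ shows that $r_k\le\frac78$ for all $k$, so $\pi(w)\le(\frac78)^n$. Thus for $M=2$ each infinite word is seen with probability zero, which recovers \cite[Corollary 2]{GLR}.

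\section{The cases of equality}

This section is not needed for the theorem.

\begin{proposition}
In each part of the theorem, equality holds only if the word is alternating.
\end{proposition}

\begin{proof}
(a) Let $a=b$ in \eqref{eq:rec}. With positive probability, $Y_1=Y_2=a$ and $Y_2,\dots,Y_{2|u|+4}$ alternate. Any two adjacent positions in this alternating stretch carry both letters, so $bu$ is seen from $1$ and from $2$. Then $E_1\cap E_2$ occurs, but $D$ does not, because $Y_3\ne b$. So \eqref{eq:rec} is strict. A non-alternating word has a suffix $aau$, and for that suffix the first inequality in \eqref{eq:ratio} is strict.

(b) We may again assume $p\ge1$. If $1^p0^q$ is not alternating, then either $p\ge2$, or $p=1$ and $n\ge3$. With positive probability, $Y$ begins with $1\,0^{2M-1}A_n$. Then $A_n$ is seen at positions $1,\ M+1,\ 2M+1,\ 2M+2,\dots$. However, the only marks of Step 3 up to $2M$ are $1$ and $2$, so none lies in $\{M+1,\dots,2M\}$. If $p\ge2$, this gives $H\notin\cW$. If $p=1$, then $s(H)=2<n$, and it gives $H\notin\cT$. So the last inequality in \eqref{eq:chain} is strict.
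\end{proof}

\paragraph{Remark.}
Let $\alpha=1-2^{-M}$ be the probability that $Y$ begins with a short string. The middle term of \eqref{eq:chain} is
\[
\int_{\cF}\alpha^{(n-s)^+}\,d\mu
=\alpha^n+2^{-M}\sum_{j=1}^q\alpha^{q-j}\,\mu\bigl(\cF\cap\{s\ge p+j\}\bigr),
\]
which is exactly the quantity $u_{p,q}$ of \cite{GLR}. So Step 1 is a direct proof of their Lemma 11, and Steps 2 and 3 replace their entire proof that $u_{p,q}\le v_{p+q}$.

\end{document}
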